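\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\lnoisy}{\succeq_{\mathrm{ln}}}
\def\calX{\mathcal{X}}
\def\calY{\mathcal{Y}}
\def\calZ{\mathcal{Z}}
\def\calP{\mathcal{P}}
\def\calS{\mathcal{S}}
\def\etaKL{\eta_{\mathrm{KL}}}
\def\eqdef{\triangleq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Complexity of the Less Noisy Order is Determined by Corank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A channel $V=P_{Y|X}$ is less noisy than $W=P_{Z|X}$ if $I(U;Z)\le I(U;Y)$ whenever $U-X-(Y,Z)$. Let $c$ be the number
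of outputs of $V$ minus its rank. We show that this relation can be tested at input distributions with $c+1$ atoms, and
that fewer atoms do not suffice. Hence it can be decided in time $N^{O(c+1)}$ for inputs of length $N$. The order of
this exponent is optimal under the exponential time hypothesis. The case $c=0$ gives an exact finite criterion for
domination by a symmetric channel, a problem posed by Makur and Polyanskiy (2018). When $c$ is unrestricted, the less
noisy order is complete for the universal theory of the reals. Unconditionally, it admits no analogue of Blackwell's
theorem in the form of a linear or semidefinite program.
\end{abstract}

Let $V:\calX\to\calY$ and $W:\calX\to\calZ$ be channels on finite alphabets, written as row-stochastic matrices without
zero columns. Denote by $\eta(W|V)$ the infimum of all $\lambda>0$ such that
\begin{equation}\label{eq:def}
	D(PW\|QW)\le \lambda\, D(PV\|QV)\qquad\text{for all } P,Q\in\calP(\calX).
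\end{equation}
The channel $V$ is less noisy than $W$, written $V\lnoisy W$, if $\eta(W|V)\le 1$~\cite{km77}. For the identity channel
$V$, the number $\eta(W|V)$ is the strong data processing constant $\etaKL(W)$~\cite{ag76}. Moreover,
$\etaKL(W)\le\lambda$ holds exactly when the erasure channel that passes its input with probability $\lambda$ is less
noisy than $W$, see~\cite{pw17}. The order also governs secrecy: a wiretap channel with receiver $W$ and eavesdropper
$V$ has zero secrecy capacity if and only if $V\lnoisy W$~\cite{ck78}.

Whether $W$ is a degraded version of $V$~\cite{blackwell53} is a linear program. In contrast, the general criteria for
$V\lnoisy W$, due to van Dijk~\cite{vd97} and to Makur and Polyanskiy~\cite{mp18}, have to be checked at every input
distribution. Ordentlich and Polyanskiy~\cite{op22} proved that two input letters suffice for computing $\etaKL$, which
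settles the comparison when $V$ is an erasure channel. We treat arbitrary $V$. The relevant parameter is the
\emph{corank}
$$ c\eqdef |\calY|-\mathrm{rank}\,V, $$
which equals one for an erasure channel on any alphabet.

For $\mu\in\RR^{\calX}$ and $Q\in\calP(\calX)$ put
$$ F_V(\mu,Q)\eqdef\sum_{y}\frac{(\mu V)_y^2}{(QV)_y}, $$
where $0/0=0$ and $a/0=\infty$ for $a>0$. This function is jointly convex. We recall the $\chi^2$ criterion
of~\cite{mp18}: inequality~\eqref{eq:def} is equivalent to
\begin{equation}\label{eq:chi}
	F_W(\mu,Q)\le\lambda F_V(\mu,Q)\qquad\text{for all $\mu$ with }\textstyle\sum_x\mu_x=0
\end{equation}
holding at every $Q$. Indeed, a second order expansion of~\eqref{eq:def} gives~\eqref{eq:chi} at every $Q$ of full
support. Mixing with a vanishing amount of the uniform distribution extends it to all $Q$. The converse follows from
$D(PV\|QV)=\int_0^1(1-t)F_V(P-Q,Q+t(P-Q))\,dt$. For $\lambda=1$ the constraint on $\mu$ can be dropped, because adding
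$aQ$ to a zero-sum $\mu$ adds $a^2$ to both sides.

\begin{theorem}\label{thm:support}
We have $V\lnoisy W$ if and only if $F_W(\cdot,Q)\le F_V(\cdot,Q)$ for every $Q$ with at most $c+1$ atoms. For any
$\lambda>0$, inequality~\eqref{eq:def} holds if and only if~\eqref{eq:chi} holds for every $Q$ with at most $c+2$ atoms.
\end{theorem}
\begin{proof}
We adapt the extreme point argument of~\cite{op22}. There the likelihood ratio at the input is kept fixed, whereas we
fix the score at the output of $V$. Suppose that $F_W(\mu,Q)>\lambda F_V(\mu,Q)$ for a zero-sum $\mu$ and a $Q$ of full
support. Let $s_y=(\mu V)_y/(QV)_y$, write $\odot$ for the entrywise product, and set
$$ \calS\eqdef\big\{\hat Q\in\calP(\calX):\ s\odot(\hat QV)\text{ lies in the row space of }V\big\}. $$
The row space has codimension $c$, so $\calS$ is cut out of the simplex by $c$ linear equations. It contains $Q$. Using
a linear right inverse of $\mu\mapsto\mu V$ on the row space, choose an affine map $\hat Q\mapsto\hat\mu$ on $\calS$
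that satisfies $\hat\mu V=s\odot(\hat QV)$ and sends $Q$ to $\mu$. Then
$$ F_V(\hat\mu,\hat Q)=\sum_y s_y^2\,(\hat QV)_y $$
is linear in $\hat Q$, while $F_W(\hat\mu,\hat Q)$ is convex. The function $F_W-\lambda F_V$ is positive at $Q$, and
therefore at some vertex of $\calS$. A vertex has at most $c+1$ atoms, which proves the first claim. For the second
claim, add the equation $\sum_y s_y(\hat QV)_y=0$ to the definition of $\calS$. It holds at $Q$, it makes $\hat\mu$
zero-sum, and it costs one more atom.
\end{proof}

Only $Q$ is sparse in Theorem~\ref{thm:support}, and $\mu$ is an arbitrary signed vector. When $V$ is the identity,
$F_V(\mu,Q)<\infty$ forces $\mu$ to vanish off the support of $Q$, and one recovers the theorem of~\cite{op22} on
$\etaKL$.

The test at a given $Q$ has a dual form in terms of unbiased estimators (for related comparisons of quantum channels
see~\cite{zw26,hirche26}). Namely, $F_W(\cdot,Q)\le F_V(\cdot,Q)$ if and only if
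\begin{equation}\label{eq:dual}
	\text{for every $g\in\RR^{\calZ}$ there is $f\in\RR^{\calY}$ with $Vf=Wg$ and $QVf^2\le QWg^2$.}
\end{equation}
Sufficiency follows from $F_V(\mu,Q)=\sup_f\{2\mu Vf-QVf^2\}$. Necessity follows from Lagrange duality:
$$ \min\{QVf^2: Vf=Wg\}=\sup_\mu\{2\mu Wg-F_V(\mu,Q)\}\le\sup_\mu\{2\mu Wg-F_W(\mu,Q)\}\le QWg^2. $$
For $c=0$ the function $f$ is unique and only point masses need to be tested. Writing $V_x$ and $W_x$ for the rows, we
obtain the following.

\begin{corollary}\label{cor:inv}
If the columns of $V$ are linearly independent, then $V\lnoisy W$ if and only if $W=VL$ for a real matrix $L$ such that
$\diag(W_x)-L^{\mathsf T}\diag(V_x)L$ is positive semidefinite for every $x\in\calX$.
\end{corollary}

For such $V$, degradation asks that $L$ be entrywise nonnegative, and the less noisy order relaxes this to $|\calX|$
matrix inequalities. The problem studied in~\cite{mp18} is to determine which channels are dominated by the $q$-ary
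symmetric channel $V=\rho I+(1-\rho)J/q$, where $J$ is the all-ones matrix and $\rho\ne0$. A sufficient condition is
derived there through degradation. Corollary~\ref{cor:inv} with $L=\rho^{-1}(W-(1-\rho)JW/q)$ is necessary and
sufficient.

The number $c+1$ cannot be lowered for any $c\ge1$. Take $\calX=\{0,\dots,c\}\cup\{*\}$ and
$\calY=\{0,\dots,c\}\times\{\pm\}$. Let $\pi$ be a positive distribution on $\{0,\dots,c\}$ with a unique largest
entry, let $0<b<\min_i\pi_i$, and set
$$ V(i,\pm|i)=\tfrac12,\qquad V(i,\pm|*)=\tfrac12(\pi_i\pm b),\qquad W(\pm1|i)=\tfrac12,\qquad
W(\pm1|*)=\tfrac12(1\pm h). $$
The corank of $V$ is $c$. Since $W$ has binary output, it is enough to check~\eqref{eq:dual} for $g(z)=z$. The solutions
of $Vf=Wg$ are $f(i,\pm)=\pm a_i$ with $b\sum_ia_i=h$. With $m_i=Q_i+Q_*\pi_i$, condition~\eqref{eq:dual} becomes
$$ (h/b)^2\le\sum_i 1/m_i. $$
The right side has minimum $(c+1)^2$, attained exactly when $m$ is uniform. Uniform $m$ requires at least $c+1$ atoms in
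$Q$, because $Q_i$ can then vanish only if $Q_*>0$ and $\pi_i$ is the largest entry. By compactness, for $h$ slightly
above $b(c+1)<1$ the test fails at some $Q$ but passes at every $Q$ with at most $c$ atoms.

We turn to computation. The channels are given by rational entries of total bit length $N$.

\begin{theorem}\label{thm:alg}
The relation $V\lnoisy W$ can be decided in time $N^{O(c+1)}$.
\end{theorem}
\begin{proof}
Go through all $S\subseteq\calX$ with $|S|\le c+1$, and consider the $Q$ whose support is $S$. The outputs of zero
probability depend only on $S$. Hence so do the subspaces on which $F_V(\cdot,Q)$ and $F_W(\cdot,Q)$ are finite. Reject
if the first is not contained in the second. Otherwise, restrict $F_V-F_W$ to the first subspace and multiply it by all
nonzero denominators. This gives a symmetric matrix of size at most $N$, whose entries are polynomials of degree at most
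$N$ in $|S|$ variables. It is positive semidefinite if and only if, for each $j$, the sum of its principal minors of
order $j$ is nonnegative. Up to sign these sums are the coefficients of the characteristic polynomial. They have degree
at most $N^2$ and can be computed by interpolation. Whether one of them is negative somewhere on the open simplex is an
existential question in at most $c+1$ real variables, which is decided in time $N^{O(c+1)}$ by~\cite{renegar92}.
\end{proof}

The remaining results show that the dependence on $c$ is unavoidable. All of them use the following construction. Split
the input alphabet as $\calX=A\sqcup B$. A \emph{test} is a pair of functions $w:\calX\to[\frac12,1]$ and
$r:\calX\to[-\frac12,\frac12]$. It defines a channel $T$, which outputs $\pm1$ with probabilities $w(x)(1\pm r(x))/2$
and an erasure otherwise. Let $T^\circ$ be $T$ with the outputs $+1$ and $-1$ merged. Similarly, let $I$ be the identity
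channel and let $I^\circ$ reveal only whether $x\in B$.

Fix $Q$ of full support and write $\mu=\varphi\odot Q$. Let $Q_A$ and $Q_B$ be the conditional distributions on the two
parts, with expectations $\EE_A$ and $\EE_B$. Put
$$ t=Q(B),\qquad \tau=t(1-t)(\EE_B\varphi-\EE_A\varphi),\qquad
\psi=\varphi-1_A\EE_A\varphi-1_B\EE_B\varphi,\qquad \|\psi\|^2=\EE_Q\psi^2. $$
The \emph{residual} of a test is
$$ e\eqdef\frac{\EE_B[wr]}{\EE_Bw}-\frac{\EE_A[wr]}{\EE_Aw}. $$

\begin{lemma}\label{lem:test}
We have $F_I-F_{I^\circ}=\|\psi\|^2$. For every test,
$$ \Delta\eqdef F_T-F_{T^\circ}=(\kappa\tau e+\zeta)^2\qquad\text{with }\ \tfrac14\le\kappa\le4,\quad
|\zeta|\le\|\psi\|. $$
If $w\equiv1$, then $\kappa^2=1/(1-(\EE_Qr)^2)$ and $\zeta=\kappa\,\EE_Q[\psi r]$.
\end{lemma}
\begin{proof}
For any channel, $F(\mu,Q)$ is the second moment of the conditional expectation of $\varphi(X)$ given the output, where
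$X\sim Q$. This gives the first identity. Let $\bar w=\EE_Qw$, let $Q'=w\odot Q/\bar w$ be the law of $X$ given no
erasure, and let $\bar r=\EE_{Q'}r$. The same description of $F$ gives
$$ \Delta=\bar w\,\frac{\Cov_{Q'}(\varphi,r)^2}{1-\bar r^2}. $$
Since $Q'(B)=t\,\EE_Bw/\bar w$ and $Q'(A)=(1-t)\EE_Aw/\bar w$, we have
$$ \Cov_{Q'}(\varphi,r)=\frac{\EE_Aw\;\EE_Bw}{\bar w^2}\,\tau e+\Cov_{Q'}(\psi,r). $$
The bounds follow from $\frac12\le w\le1$, $|r|\le\frac12$ and $\bar w\,\Cov_{Q'}(\psi,r)^2\le\|\psi\|^2/4$.
\end{proof}

We combine channels by choosing one of them at random, with probabilities proportional to given weights, and revealing
the choice. The function $F$ of such a mixture is the corresponding average. Given \emph{penalty} tests $T_i$ with
weights $\alpha_i$, \emph{gain} tests $T_j$ with weights $\beta_j$, and a weight $\gamma$ for the identity, let $V$ be
the mixture of $I,T_i,T_j^\circ$ and let $W$ be the mixture of $I^\circ,T_i^\circ,T_j$. Up to a positive constant,
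\begin{equation}\label{eq:diff}
	F_V-F_W=\gamma\|\psi\|^2+\sum_i\alpha_i\Delta_i-\sum_j\beta_j\Delta_j.
\end{equation}

Penalty tests can enforce polynomial equations. Consider a \emph{system} in $x\in\RR^n$ consisting of equations
$x_ix_j=x_k$ and affine equations $\ell(x)=0$, all of whose real solutions lie in $[-1,1]^n$. Let $\varepsilon(x)$ be
the largest of the violations $|x_ix_j-x_k|$ and $|\ell(x)|$. Take $A$ and $B$ to be two copies of the vertex set of
$\Omega=\{x:\|x\|_1\le n\}$, and write $\xi\in\RR^n$ for the vertex represented by a letter. The distribution $Q$ then
specifies two points of $\Omega$, namely $x=\EE_B\xi$ and $x'=\EE_A\xi$. We use the following penalty tests, where the
integer $K\ge4n$ is large enough to ensure $|r|\le\frac12$.
\begin{itemize}
\item For each $i$, take $w\equiv1$ and $r=\xi_i/K$. The residual is $(x_i-x_i')/K$.
\item For an equation $\ell=0$, take $w\equiv1$ and $r=1_B\,\ell(\xi)/K$. The residual is $\ell(x)/K$.
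\item For an equation $x_ix_j=x_k$, take $w=1$ and $r=\xi_i/K$ on $A$, and on $B$ take
$$ w=\frac{3n+\xi_j}{4n},\qquad r=\frac{3n\xi_i+\xi_k}{K(3n+\xi_j)}. $$
The residual is $\frac1K\big(\frac{x_k-x_ix_j}{3n+x_j}+x_i-x_i'\big)$.
\end{itemize}
Give weight one to each of these tests and to the identity, and let $\Pi=\|\psi\|^2+\sum_i\Delta_i$ be the total
penalty.

\begin{lemma}\label{lem:system}
For every $\mu$ and every $Q$ of full support, $|\tau|\,\varepsilon(x)\le 64nK\sqrt\Pi$. For every solution $x^*$ there
is a sequence of pairs $(\mu,Q)$ with $t=\frac12$, $\tau=\frac14$ and $\psi=0$, along which $x\to x^*$ and $\Pi\to0$.
\end{lemma}
\begin{proof}
The formulas for the residuals give $\varepsilon(x)\le8nK\max_i|e_i|$, and Lemma~\ref{lem:test} gives
$|\tau e_i|\le4(\sqrt{\Delta_i}+\|\psi\|)\le8\sqrt\Pi$. For the second claim take $\varphi=1_B$ and $t=\frac12$, and
let $Q_A=Q_B$ have full support and mean tending to $x^*\in\Omega$. All residuals then tend to zero.
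\end{proof}

Recall that $\exists\RR$ is the class of problems that reduce in polynomial time to the solvability of polynomial
equations and inequalities over the reals. It lies between NP and PSPACE, and $\forall\RR$ consists of the complementary
problems.

\begin{theorem}\label{thm:complete}
Deciding whether $V\lnoisy W$ is $\forall\RR$-complete. Equivalently, deciding whether a wiretap channel has positive
secrecy capacity is $\exists\RR$-complete.
\end{theorem}
\begin{proof}
The relation fails if and only if there are $Q>0$, $\mu$, $s$ and $s'$ with $s\odot QV=\mu V$, $s'\odot QW=\mu W$ and
$\mu Ws'>\mu Vs$. This proves membership.

For hardness we use the $\exists\RR$-completeness of deciding whether given quadratic polynomials with integer
coefficients have a common zero in the unit ball~\cite{schaefer13}. Add a slack variable that turns the ball into a
sphere, and a variable for each product of two variables. The result is a system of the above form in $n_0$ variables.
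Because of the sphere equation, $\varepsilon(x)\le1/(8n_0)$ implies $x\in[-2,2]^{n_0}$.

By~\cite{jp10}, if a polynomial of degree at most four in $n_0$ variables has $b$-bit integer coefficients and is
positive on the standard simplex, then it is at least $2^{-(b+1)2^{O(n_0)}}$ there. Apply this to the sum of the squared
violations, after mapping the standard simplex onto a simplex that contains $[-2,2]^{n_0}$. We obtain an integer $M$,
polynomial in the input length, such that
\begin{equation}\label{eq:gap}
	\text{if the system has no solution, then }\varepsilon\ge2^{-2^M}\text{ on all of }\RR^{n_0}.
\end{equation}

We now use the standard device of repeated squaring. Append variables $y_0,\dots,y_M$ and equations $y_0=\frac18$ and
$y_j^2=y_{j+1}$. Let $n$ and $\varepsilon$ refer to the enlarged system. Build $V$ and $W$ from its penalty tests and a
single gain test. The gain test is the one associated above with the affine function $y_M$, so its residual is $y_M/K$.
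Its weight is $\beta=(2048n^2+1)^{-2}$. The construction takes polynomial time, and~\eqref{eq:diff} reads
$F_V-F_W=\Pi-\beta\Delta_0$.

Suppose that there is a solution. It has $y_M=8^{-2^M}\ne0$. Along the sequence of Lemma~\ref{lem:system} we have
$\Pi\to0$, while $\Delta_0$ stays bounded away from zero. So $V$ is not less noisy than $W$.

Suppose that there is no solution. We claim that $|y_M|\le8n\varepsilon$ on $\Omega$. This is clear at points where
$\varepsilon\ge\frac18$. At the other points, $|y_0|\le\frac18+\varepsilon$ and $|y_{j+1}|\le y_j^2+\varepsilon$ give
$|y_j|\le8^{-2^j}+2\varepsilon$ by induction, so $|y_M|\le3\varepsilon$ by~\eqref{eq:gap}. The two lemmas now yield
$$ \sqrt{\Delta_0}\le\frac{4|\tau y_M|}{K}+\|\psi\|\le(2048n^2+1)\sqrt\Pi. $$
Thus $F_W\le F_V$ at every $Q$ of full support, and $V\lnoisy W$.
\end{proof}

With affine tests alone we can match the exponent in Theorem~\ref{thm:alg}.

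\begin{theorem}\label{thm:eth}
Under the exponential time hypothesis, $V\lnoisy W$ cannot be decided in time $f(c)N^{o(c)}$ for any computable $f$.
\end{theorem}
\begin{proof}
Let a graph have edge set $E$, degrees $d_u$, and a vertex set $B$ of size $m$ partitioned into nonempty classes
$B_1,\dots,B_k$. Under the hypothesis, the existence of a clique with one vertex in each class cannot be decided in time
$f(k)m^{o(k)}$, see~\cite{chkx06} and~\cite[Chapter 14]{cygan15}. Define
$$ G(x)=\sum_{uv\in E}(x_u+x_v)^2+\sum_u(m-d_u)x_u^2=m\|x\|_2^2+2\sum_{uv\in E}x_ux_v,\qquad
R=\frac{mk+k(k-1)-1}{k^2}. $$
Let $\Sigma$ be the set of distributions on $B$ that give mass $1/k$ to each class. Since $G$ is convex, its maximum
over $\Sigma$ is attained at a distribution with one atom in each class. The maximum is therefore $R+k^{-2}$ if a clique
exists, and at most $R-k^{-2}$ otherwise.

Let $A$ be a single letter and write $x=Q_B$. Put $\theta=1/(4m^2)$, $C=10m^2$ and $\Gamma=2k^2RC^2$. Since $R\le2m$
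and $k\le m$, we have
\begin{equation}\label{eq:theta}
	R\theta^2/(1-\theta^2)\le1/(2k^2).
\end{equation}
To a linear form $\ell(x)=\sum_u\ell_ux_u$ with $|\ell_u|\le1$ associate the test with $w\equiv1$, $r=0$ on $A$ and
$r(u)=\theta\ell_u$ on $B$. Its residual is $\theta\ell(x)$, and $1\le\kappa^2\le1/(1-\theta^2)$. The gain tests are the
forms $x_u+x_v$ and $x_u$, with the weights they have in $G$. Call the total gain $\Lambda$. The penalty tests are
$\sum_ux_u$ with weight $R$ and $x(B_i)-\frac1k\sum_ux_u$, $1\le i\le k$, with weight $\Gamma$. The identity also has
weight $\Gamma$. Then
$$ F_V-F_W=R\Delta_0+\Gamma\Pi-\Lambda,\qquad \Pi=\|\psi\|^2+\sum_{i=1}^k\Delta_i. $$
The merged gain tests have constant output, so in $V$ they can share one output letter without changing $F_V$. The
channel $V$ then has rank $|\calX|$ and corank $2k+3$, and $N$ is polynomial in $m$.

If a clique exists, take $\varphi=1_B$ and $t=\frac12$, and let $x$ tend to a maximizer of $G$ on $\Sigma$. In the limit,
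$\Pi=0$, $\Lambda\ge\tau^2\theta^2(R+k^{-2})$ and $R\Delta_0\le\tau^2\theta^2R/(1-\theta^2)$. By~\eqref{eq:theta} we get
$F_V<F_W$.

Suppose that there is no clique. Lemma~\ref{lem:test} gives $|\tau\theta|\,|x(B_i)-1/k|\le2\sqrt\Pi$. Rescaling $x$
within each class therefore produces $\tilde x\in\Sigma$ with $|\tau\theta|\,\|x-\tilde x\|_1\le2k\sqrt\Pi$. The function
$\sqrt G$ is a norm bounded by $\sqrt{2m}\,\|\cdot\|_1$, the gain weights sum to at most $2m^2$, and
$|\tau\theta|\le\sqrt{\Delta_0}+\|\psi\|$. The triangle inequality and~\eqref{eq:theta} give
$$ \sqrt\Lambda\le|\tau\theta|\sqrt{\frac{G(x)}{1-\theta^2}}+\sqrt2\,m\|\psi\|
\le\sqrt{R-\tfrac1{2k^2}}\,\sqrt{\Delta_0}+C\sqrt\Pi. $$
By the Cauchy--Schwarz inequality and the choice of $\Gamma$, we conclude that $\Lambda\le R\Delta_0+\Gamma\Pi$. Thus
$V\lnoisy W$.
\end{proof}

Our last result needs no complexity assumption. A set is a \emph{spectrahedral shadow} if it is a linear image of the
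feasible set of a finite semidefinite program. For fixed $V$ and $\calZ$, the degraded versions of $V$ form a polytope.
The channels dominated by $V$ in the less noisy order form a convex set. For $c=0$ this set is a spectrahedral shadow,
by Corollary~\ref{cor:inv} and a Schur complement. In general there is no such description, of any size and with any
real coefficients.

\begin{theorem}\label{thm:sdp}
There are a channel $V$ and an alphabet $\calZ$ for which $\{W:\calX\to\calZ\ :\ V\lnoisy W\}$ is not a spectrahedral
shadow.
\end{theorem}
\begin{proof}
Scheiderer~\cite{scheiderer18} proved that the cone of nonnegative quartic forms in four variables is not a
spectrahedral shadow. Consider the system whose variables represent the monomials of degrees one to four in
$v\in\RR^4$, with the product relations among them and the equation $\sum_iv_i^2=1$. Every quartic form $p$ defines a
linear function $u_p$, which equals $p(v)$ at the solution corresponding to the unit vector $v$. Restrict $p$ to a box
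around the origin on which $|u_p(\xi)|\le\frac18$ for all vertices $\xi$. Let $T_p$ be the test with $w\equiv1$ and
$r=1_B(\frac14-u_p(\xi))$, and write $\Delta(p)=F_{T_p}-F_{T_p^\circ}$.

Let $V$ be the equal-weight mixture of $I$, the penalty tests of the system, and $T_p$ with $p=0$. Let $W_p$ be the
equal-weight mixture of $I^\circ$, the merged penalty tests, and $T_p$. Then $W_p$ is affine in $p$, and up to a
positive constant
$$ F_V-F_{W_p}=\Pi+\Delta(0)-\Delta(p). $$
Let $\mathcal C$ be the set of $p$ in the box for which $V\lnoisy W_p$. By Lemma~\ref{lem:test},
\begin{equation}\label{eq:deltap}
	\Delta(p)=\frac{\big(\tau\rho-\EE_Q[1_B\psi\,u_p(\xi)]\big)^2}{1-t^2\rho^2},\qquad
	\rho=\tfrac14-u_p(x)\in[\tfrac18,\tfrac38].
\end{equation}
On this interval the function $H(\rho)=\rho^2/(1-t^2\rho^2)$ satisfies $\frac14\le H'\le2$ for every $t$.

Suppose that $p(v)<0$ for a unit vector $v$. Along the sequence of Lemma~\ref{lem:system} for the corresponding
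solution, $\Pi\to0$ and $\Delta(p)-\Delta(0)=\tau^2(H(\rho)-H(\frac14))$ has a positive limit. Hence
$p\notin\mathcal C$.

Now let $p$ be any quartic form that is positive on the unit sphere. By compactness there are $\delta,M>0$ such that
$u_p\ge\delta-M\varepsilon^2$ on $\Omega$. For small $s>0$, formula~\eqref{eq:deltap} and Lemma~\ref{lem:system} give
\begin{align*}
\Delta(sp)-\Delta(0)&\le s\tau^2\big(2M\varepsilon(x)^2-\delta/4\big)+C_1s\big(|\tau|\,\|\psi\|+\|\psi\|^2\big)\\
&\le-s\delta\tau^2/4+C_2s\big(|\tau|\sqrt\Pi+\Pi\big)\le C_3s\,\Pi,
\end{align*}
where the constants do not depend on $s$, $\mu$ or $Q$. So $sp\in\mathcal C$ once $s$ is small enough.

It follows that the closed cone generated by $\mathcal C$ is the cone of nonnegative quartic forms. Spectrahedral
shadows are preserved by affine preimages, intersection with a box, conic hulls and closures, see~\cite{np23}. If the
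set in the theorem were a spectrahedral shadow, then so would be this cone, contrary to~\cite{scheiderer18}.
\end{proof}

We close with two comments on scope. First, merging proportional columns of $V$ does not change $F_V$, so in
Theorems~\ref{thm:support} and~\ref{thm:alg} the corank may be computed after this reduction. Second,
Theorems~\ref{thm:complete} and~\ref{thm:sdp} concern exact comparison. The instances in Theorem~\ref{thm:complete} can
violate~\eqref{eq:chi} by an extremely small margin, and we make no claim about approximating $\eta(W|V)$.

\end{document}
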